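\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\menge}[2]{\big\{{#1}\mid{#2}\big\}}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\spand}{\operatorname{span}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily The Br\'ezis-Browder Theorem: an index formula\\ and the role of quasi-reflexivity}
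\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A closed monotone linear relation on a Banach space $X$ is known to be maximally monotone of type (D) exactly when its adjoint is monotone. We show that this is the index zero case of an identity that holds for all closed linear relations in all Banach spaces. We also determine when type (D) and the bidual can be dispensed with: for norm$\times$weak$^*$ closed relations, with adjoints taken in $X\times X^*$, the Br\'ezis-Browder Theorem holds if and only if $X$ has finite codimension in $X^{**}$. The same spaces are the only ones in which the Br\'ezis-Browder extension theorem holds.
\end{abstract}

\noindent{\bfseries 2020 Mathematics Subject Classification:}
Primary 47A06, 47H05; Secondary 46B10, 46C20.

\noindent{\bfseries Keywords:}
Adjoint, Br\'ezis-Browder Theorem, linear relation, maximally monotone operator, negative index, operator of type (D), quasi-reflexive space, skew operator.

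\section{Introduction}

In what follows, $X$ denotes a real Banach space, regarded as a subspace of its bidual $X^{**}$, and every duality pairing is written $\scal{\cdot}{\cdot}$. We put $\NN=\{1,2,\ldots\}$. Dimensions take values in $\{0,1,2,\ldots,\infty\}$. The space $X$ is \emph{quasi-reflexive} \cite{CY} if $\dim(X^{**}/X)<\infty$. Set
\[
Z=X\times X^*\subseteq W=X^{**}\times X^*,\qquad q(x^{**},x^*)=\scal{x^{**}}{x^*}.
\]

Operators are identified with their graphs, so that a \emph{linear relation} in $V\in\{Z,W\}$ is a linear subspace $A$ of $V$. ``Closed'' means norm closed unless another topology is named. We call $A$ \emph{monotone}, \emph{antimonotone} or \emph{skew} if, respectively, $q\ge0$, $q\le0$ or $q=0$ on $A$. A point $v$ is \emph{monotonically related to} $A$ if $q(v-a)\geq0$ for all $a\in A$. A monotone $A$ is \emph{maximally monotone in $V$} if it contains every such $v\in V$; for $A\subseteq Z$, maximality refers to $Z$ by default.

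The \emph{adjoint} of a linear relation $A\subseteq W$ is
\[
A^*=\menge{(x^{**},x^*)\in W}{\scal{x^{**}}{a^*}=\scal{a^{**}}{x^*}\ \text{for all }(a^{**},a^*)\in A}.
\]
For $A\subseteq Z$ this is the usual adjoint, and we then also write
\[
A^\dagger=A^*\cap Z=A^*|_X\qquad\text{and}\qquad\widehat A=(A^*)^*.
\]
By the bipolar theorem, $A^{\dagger\dagger}$ is the norm$\times$weak$^*$ closure of $A$ in $Z$, and $\widehat A$ is its weak$^*\times$norm closure in $W$.

\begin{definition}
\begin{enumerate}
\item A maximally monotone $A\subseteq Z$ is \emph{of type (D)} (1971, \cite{Gossez71}) if each point of $W$ that is monotonically related to $A$ is the weak$^*\times$norm limit of a bounded net in $A$.
\item The \emph{negative index} $\kappa(A)$ of a linear relation $A\subseteq W$ is the supremum of the dimensions of the subspaces of $A$ on which $q$ is negative definite. Thus $A$ is monotone if and only if $\kappa(A)=0$.
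\end{enumerate}
\end{definition}

Br\'ezis and Browder proved an extension theorem and a maximality criterion.

\begin{theorem}[Br\'ezis-Browder {\cite[Theorems~1 and 2]{BB}}]\label{t:BB}
Suppose that $X$ is reflexive, and let $A,B\subseteq Z$ be monotone linear relations.
\begin{enumerate}
\item\label{BB1} If $B\subseteq A^*$, then $B\subseteq C\subseteq A^*$ for some maximally monotone linear relation $C$.
\item\label{BB2} If $A$ is closed, then $A$ is maximally monotone if and only if $A^*$ is monotone.
\end{enumerate}
\end{theorem}

The criterion was carried over to arbitrary Banach spaces by Bauschke, Borwein, Wang and Yao \cite[Theorem~4.1]{BBWY}. Simons \cite[Corollary~6.6]{SiPolar} added the third condition below; see also \cite{SiLin,SiFaces}.

\begin{theorem}[Bauschke-Borwein-Wang-Yao; Simons]\label{t:known}
For a closed monotone linear relation $A\subseteq Z$, the following are equivalent.
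\begin{enumerate}
\item $A$ is maximally monotone of type (D).
\item $A^*$ is monotone.
\item $A^*$ is maximally monotone in $W$.
\end{enumerate}
\end{theorem}

The statement in \cite{BBWY} also lists the types (NI) and (FP), which agree with type (D) for all maximally monotone operators; see \cite{MS,BBWY2}. Theorem~\ref{t:known} tells us when $\kappa(A^*)$ vanishes. Our first main result computes it.

\begin{theorem}[Br\'ezis-Browder index formula]\label{t:index}
Let $A\subseteq Z$ be a closed linear relation. Then
\begin{equation}\label{e:main}
\dim\big(B/(B\cap\widehat A)\big)+\kappa(A)+\kappa(B^*)=\kappa(B)+\kappa(A^*)
\end{equation}
for every linear relation $B$ with $A\subseteq B\subseteq W$. If $B\subseteq Z$, the first term is $\dim(B/A)$.

Suppose in addition that $A$ is monotone, and let $M$ and $N$ be any linear extensions of $A$ that are maximally monotone in $Z$ and in $W$, respectively. Then the following hold.
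\begin{enumerate}
\item\label{I1} $\widehat A\subseteq N$ and $\kappa(A^*)=\dim(N/\widehat A)$.
\item\label{I2} $\kappa(A^*)=\dim(M/A)+\kappa(M^*)$.
\item\label{I3} $\kappa(C)=\kappa(A^*)+\dim(C/A^*)$ for every linear relation $C$ with $A^*\subseteq C\subseteq W$.
\item\label{I4} $\dim(M/A)\le\kappa(A^*)\le\dim(M/A)+\dim(X^{**}/X)$. In every Banach space, each of the two bounds is attained by some maximally monotone skew $A$.
\end{enumerate}
\end{theorem}

Theorem~\ref{t:known} is the index zero case of \ref{I1} and \ref{I3}.

Two further questions are left open by Theorem~\ref{t:known}. The first is whether maximality itself, rather than maximality of type (D), can be read off from an adjoint. The natural candidate is $A^\dagger$. It is monotone when $A$ is maximally monotone, and maximally so if the domain of $A$ is also closed \cite[Proposition~5.4]{BBWY}. Since $A^\dagger$ depends only on $A^{\dagger\dagger}$, a converse has to assume that $A$ is norm$\times$weak$^*$ closed; see \cite[Section~5]{BY} and Example~\ref{ex:easy}. The second question is whether Theorem~\ref{t:BB}\ref{BB1} survives without reflexivity; compare \cite[Remark~10.9]{SiFaces}. The two questions have the same answer.

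\begin{theorem}[Br\'ezis-Browder and quasi-reflexivity]\label{t:qr}
The following are equivalent, all relations being linear.
\begin{enumerate}
\item\label{Q1} $X$ is quasi-reflexive.
\item\label{Q2} A norm$\times$weak$^*$ closed monotone $A\subseteq Z$ is maximally monotone if and only if $A^\dagger$ is monotone.
\item\label{Q3} Whenever $A\subseteq B\subseteq Z$ and $A$ is norm$\times$weak$^*$ closed,
\[
\dim(B/A)+\kappa(A)+\kappa(B^\dagger)=\kappa(B)+\kappa(A^\dagger).
\]
\item\label{Q4} If $A\subseteq Z$ is maximally monotone, then so is $A^\dagger$.
\item\label{Q5} Every maximally monotone $A\subseteq Z$ is norm$\times$weak$^*$ closed.
\item\label{Q6} If $A\subseteq Z$ and $B\subseteq A^\dagger$ are monotone, then $B\subseteq C\subseteq A^\dagger$ for some $C$ that is maximally monotone in $Z$.
\item\label{Q7} If $A\subseteq Z$ and $B\subseteq A^*$ are monotone, then $B\subseteq C\subseteq A^*$ for some $C$ that is maximally monotone in $W$.
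\end{enumerate}
\end{theorem}

When $X$ is a Hilbert space, $(Z,q)$ is a Krein space. There, dimension counts such as \eqref{e:main} belong to the classical theory \cite{Bognar}, and \ref{Q6} goes back to Phillips \cite{Phillips}. Those arguments rest on a splitting of $Z$ into uniformly positive and uniformly negative parts, which is not available to us.

Section~\ref{s:aux} gathers the tools. Section~\ref{s:key} establishes an abstract index identity, from which Section~\ref{s:main} derives Theorem~\ref{t:index} apart from the sharpness assertion. Section~\ref{s:qr} treats quasi-reflexive spaces. The constructions of Section~\ref{s:sharp} complete the proofs of both theorems.

We end with some notation. We use the norm $(\|x^{**}\|^2+\|x^*\|^2)^{1/2}$ on $W$ and the symmetric form
\[
[(x^{**},x^*),(y^{**},y^*)]=\scal{x^{**}}{y^*}+\scal{y^{**}}{x^*},
\]
which identifies $W$ with the dual of $Z$. We have $q(v+w)=q(v)+[v,w]+q(w)$ and $|[v,w]|\le\|v\|\,\|w\|$. Orthogonality refers to this form. The orthogonal complement of $L$ in $W$ is denoted by $L^\circ$, and $L^\perp=L^\circ\cap Z$. In statements that cover both cases $V=Z$ and $V=W$, we write $L'=L^\circ\cap V$. The \emph{positive index} $\kappa_+(L)$ is defined like $\kappa(L)$, with $-q$ in place of $q$. The reflection $R(x^{**},x^*)=(-x^{**},x^*)$ changes the sign of $q$, and
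\begin{equation}\label{e:dict}
A^*=R(A^\circ)=(RA)^\circ,\qquad\widehat A=A^{\circ\circ},\qquad
\kappa(A^*)=\kappa_+(A^\circ),\qquad\kappa(A^\dagger)=\kappa_+(A^\perp).
\end{equation}
Likewise $A^\dagger=R(A^\perp)=(RA)^\perp$ and $A^{\dagger\dagger}=A^{\perp\perp}$.

\section{Prerequisites}\label{s:aux}

\begin{fact}[Ekeland]\label{f:ek}\emph{(See \cite{Ekeland}.)}
Let $f$ be real-valued, lower semicontinuous and bounded below on a complete metric space $(\Omega,d)$, and let $\eps>0$. Then some $a\in\Omega$ satisfies $f(a)\le\inf f+\eps$ and $f(a)\le f(b)+\eps d(a,b)$ for all $b\in\Omega$.
\end{fact}

\begin{fact}[Local reflexivity]\label{f:plr}\emph{(See \cite{JRZ}.)}
Let $E\subseteq X^{**}$ and $F\subseteq X^*$ be finite-dimensional subspaces. Then there is an injective linear map $T\colon E\to X$ with $\|T\|\le2$ that fixes the points of $E\cap X$ and satisfies $\scal{Tu}{f}=\scal uf$ for all $u\in E$ and $f\in F$.
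\end{fact}

\begin{fact}[Rosenthal]\label{f:ros}\emph{(See \cite{Rosenthal}.)}
If $X$ contains no isomorphic copy of $\ell^1$, then every bounded sequence in $X$ has a weakly Cauchy subsequence.
\end{fact}

The next lemma is standard linear algebra.

\begin{lemma}\label{l:alg}
Let $V\in\{Z,W\}$, and let $L,M,E$ be subspaces of $V$.
\begin{enumerate}
\item\label{a1} If $\dim E<\infty$, then $(L\cap E')'=L'+E$ and $(L+E)''=L''+E$.
\item\label{a2} If $L\subseteq M$, then $\dim(L'/M')\le\dim(M/L)$ and $\kappa(L)\le\kappa(M)\le\kappa(L)+\dim(M/L)$. The same holds for $\kappa_+$.
\item\label{a3} If $E\subseteq L$ is positive definite and $\dim E=\kappa_+(L)<\infty$, then $L=E\oplus(L\cap E')$ and $L\cap E'$ is antimonotone. The same holds with the signs reversed.
\item\label{a4} If $E$ is antimonotone and orthogonal to $L$, then $\kappa_+(L+E)=\kappa_+(L)$.
\item\label{a5} If $L$ is monotone or antimonotone and $E\subseteq L$ is skew, then $L\subseteq E'$.
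\item\label{a6} Let $L$ be monotone. Then $v\in V$ is monotonically related to $L$ if and only if $L+\RR v$ is monotone. Hence $L$ has a linear extension that is maximally monotone in $V$.
\item\label{a7} If $L$ is maximally monotone in $V$, then $L$ is closed and $L'$ is antimonotone.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{a1}: Let $v\in(L\cap E')'$. On $L$, the functional $[v,\cdot]$ vanishes on the common kernel of the functionals $[e,\cdot]$, $e\in E$, so it equals one of them. Thus $v\in L'+E$. The reverse inclusion is clear. For the second formula, replace $L$ by $L'$.

\ref{a2}: The space $L'/M'$ embeds in the algebraic dual of $M/L$. For the indices, intersect a definite subspace of $M$ with $L$.

\ref{a3}: The splitting holds because the form is nondegenerate on $E$. A vector in $L\cap E'$ with $q>0$ could be added to $E$.

\ref{a4}: Use $q(l+e)\le q(l)$ for $l\in L$ and $e\in E$.

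\ref{a5}: Apply the Cauchy-Schwarz inequality on $L$.

\ref{a6}: The equivalence follows from homogeneity, and the extension from Zorn's Lemma.

\ref{a7}: The closure of $L$ is monotone. If $v\in L'$ and $q(v)>0$, then $L+\RR v$ is monotone. So $v\in L$ and $2q(v)=[v,v]=0$, a contradiction.
\end{proof}

Part \ref{c1} of the following lemma is a special case of \cite[Theorem~4.2]{MS}. We include the proof because part \ref{c3} uses the same argument.

\begin{lemma}\label{l:clos}
Let $A\subseteq Z$ be a linear relation.
\begin{enumerate}
\item\label{c1} $\widehat A$ consists of the weak$^*\times$norm limits of bounded nets in $A$, and $\widehat A\cap Z$ is the norm closure of $A$.
\item\label{c2} $\kappa(\widehat A+E)=\kappa(A+E)$ for every subspace $E$ of $W$.
\item\label{c3} If $X$ is quasi-reflexive and $A$ is monotone, then $A^{\dagger\dagger}$ is monotone.
\end{enumerate}
\end{lemma}

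\begin{proof}
The annihilator of $A^\circ$ in $Z^{**}=X^{**}\times X^{***}$ is the bidual of the normed space $A$. By Goldstine's theorem, each of its elements is the $\sigma(Z^{**},W)$-limit of a bounded net in $A$.

\ref{c1}: Let $(x^{**},x^*)\in A^{\circ\circ}$. We obtain a bounded net $(x_\alpha,x_\alpha^*)$ in $A$ with $x_\alpha\to x^{**}$ weak$^*$ and $x_\alpha^*\to x^*$ weakly. By Mazur's theorem, we may pass to convex combinations of its tails so that the second convergence is in norm. Conversely, $A^{\circ\circ}$ is weak$^*\times$norm closed. The last assertion is the bipolar theorem in $Z$.

\ref{c2}: Let $w_j+e_j$, $1\le j\le m$, with $w_j\in\widehat A$ and $e_j\in E$, have a negative definite Gram matrix. The form $[\cdot,\cdot]$ is jointly weak$^*\times$norm continuous on bounded sets. By \ref{c1}, we can therefore replace the $w_j$ by elements of $A$ and keep the Gram matrix negative definite.

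\ref{c3}: Let $z=(x,x^*)\in A^{\perp\perp}$. The functional $[z,\cdot]$ vanishes on $A^\perp$, which is the kernel of the natural map $A^\circ\to X^{**}/X$. As $X^{**}/X$ is finite-dimensional, there is $\varphi\in X^{***}$ vanishing on $X$ such that $[z,(y^{**},y^*)]=\varphi(y^{**})$ on $A^\circ$. Thus $(x,x^*-\varphi)$ annihilates $A^\circ$. We obtain a bounded net $(x_\alpha,x_\alpha^*)$ in $A$ with $x_\alpha\to x$ weakly and $x_\alpha^*\to x^*$ weak$^*$. By Mazur's theorem we may assume that $x_\alpha\to x$ in norm. Then $q(z)=\lim\scal{x_\alpha}{x_\alpha^*}\ge0$.
\end{proof}

\section{The key identity}\label{s:key}

In this section $V\in\{Z,W\}$. For a closed subspace $L$ of $V$, let $L^\sharp$ be its Banach dual, and define $T_L\colon V\to L^\sharp$ by $T_Lv=[v,\cdot]|_L$. Its kernel is $L'$.

\begin{definition}
A closed subspace $L$ of $V$ is \emph{regular in $V$} if $T_L$ has closed range; equivalently, if there is $\gamma>0$ such that
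\begin{equation}\label{e:reg}
\dist(v,L')\le\gamma\|T_Lv\|,\quad\forall v\in V.
\end{equation}
\end{definition}

\begin{lemma}\label{l:reg}
\begin{enumerate}
\item\label{r1} Let $L\subseteq M$ be closed subspaces of $V$ with $\dim(M/L)<\infty$. Then $L$ is regular in $V$ if and only if $M$ is.
\item\label{r2} Every closed subspace of $Z$ is regular in $W$.
\item\label{r3} If $X$ is quasi-reflexive, then every closed subspace of $Z$ is regular in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that, by the open mapping theorem, the range of a bounded operator between Banach spaces is closed as soon as it has finite codimension.

\ref{r1}: The restriction $r\colon M^\sharp\to L^\sharp$ is a quotient map with finite-dimensional kernel, and $T_L=rT_M$. So $\ran T_L$ is closed if and only if $\ran T_M+\ker r$ is closed, and this holds if and only if $\ran T_M$ is closed.

\ref{r2}: By the Hahn-Banach theorem, $W$ is mapped onto $L^\sharp$.

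\ref{r3}: Since $Z$ has finite codimension in $W$, its image has finite codimension in $L^\sharp$.
\end{proof}

The use of a penalty $\eps\|\cdot\|$ in the next proof is taken from Simons \cite[Lemma~5.5]{SiPolar}, who refined the variational argument of \cite[Proposition~3.1]{BBWY}. For our purposes it matters that $L$ and $z$ may lie outside $Z$ when $V=W$, and that only $L^\perp$ is constrained when $V=Z$.

\begin{proposition}\label{p:var}
Let $L$ be regular in $V$ and let $z\in V$. If $L+\RR z$ is monotone and $L'$ is antimonotone, then $z\in L''$.
\end{proposition}

\begin{proof}
For $\eps\geq0$ let $m(\eps)$ be the infimum of $q+\eps\|\cdot\|$ over $z+L$. Then $m(\eps)\downarrow m(0)\ge0$ as $\eps\downarrow0$. For $\eps>0$, apply Fact~\ref{f:ek} to this function on $z+L$, and call the resulting point $a_\eps$. Its first property gives
\begin{equation}\label{e:small}
\eps\|a_\eps\|\le m(\eps)+\eps-m(0)\to0.
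\end{equation}
Its second property gives $0\le t[a_\eps,l]+t^2q(l)+2\eps|t|\,\|l\|$ for $l\in L$ and $t\in\RR$. Hence $\|T_La_\eps\|\le2\eps$. By \eqref{e:reg}, there is $r_\eps\in V$ with $\|r_\eps\|\le3\gamma\eps$ and $a_\eps+r_\eps\in L'$.

Fix $v\in L'$. Since $q(a_\eps)\ge0$ and $[a_\eps,v]=[z,v]$,
\[
0\ge q(a_\eps+r_\eps+v)\ge[z,v]+[a_\eps,r_\eps]+q(r_\eps+v).
\]
By \eqref{e:small}, $[a_\eps,r_\eps]\to0$. Thus $[z,v]+q(v)\le0$. Replacing $v$ by $tv$ and letting $t\to0$ from both sides, we get $[z,v]=0$.
\end{proof}

\begin{proposition}\label{p:key}
Let $L$ be regular in $V$, and let $M$ be a subspace of $V$ with $M\cap L''=L$. Then
\begin{equation}\label{e:key}
\dim(M/L)+\kappa(L)+\kappa_+(M')=\kappa(M)+\kappa_+(L').
\end{equation}
\end{proposition}

\begin{proof}
Put $d=\dim(M/L)$.

\emph{Step 1: $M$ is monotone and $d=1$.} Write $M=L\oplus\RR z$, so that $z\notin L''$. We must show that $\kappa_+(L')=\kappa_+(M')+1$. By Lemma~\ref{l:alg}\ref{a2}, the only alternative is $\kappa_+(L')=\kappa_+(M')<\infty$. Assume this, and choose a positive definite $F\subseteq M'$ of that dimension. By Lemma~\ref{l:alg}\ref{a3}, $L'=F\oplus(L+F)'$ and $(L+F)'$ is antimonotone. The space $L+F$ is regular by Lemma~\ref{l:reg}\ref{r1}, and $L+F+\RR z=M+F$ is monotone. By Proposition~\ref{p:var}, $z$ is orthogonal to $(L+F)'$. It is also orthogonal to $F$. Hence $z\in L''$, a contradiction.

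\emph{Step 2: $M$ is monotone and $d<\infty$.} If $z\in M\smallsetminus L$, then $L_1=L+\RR z$ is regular, and $M\cap L_1''=M\cap(L''+\RR z)=L_1$ by Lemma~\ref{l:alg}\ref{a1}. So Step~1 and induction give $\kappa_+(L')=\kappa_+(M')+d$.

\emph{Step 3: $d<\infty$.} If the right side of \eqref{e:key} is infinite, so is the left side, by Lemma~\ref{l:alg}\ref{a2}. Otherwise all terms are finite. Choose negative definite subspaces $G\subseteq M$ and $H\subseteq L$ of dimensions $\kappa(M)$ and $\kappa(L)$, and set
\[
P=M\cap G',\qquad Q=L\cap H',\qquad P_0=P\cap Q=L\cap G'\cap H'.
\]
By Lemma~\ref{l:alg}\ref{a3}, $P$ and $Q$ are monotone, and computing $\dim(M/P_0)$ in two ways gives
\begin{equation}\label{e:count1}
\kappa(M)+\dim(P/P_0)=d+\kappa(L)+\dim(Q/P_0)<\infty.
\end{equation}
By Lemma~\ref{l:alg}\ref{a1}\&\ref{a4}, $\kappa_+(P')=\kappa_+(M'+G)=\kappa_+(M')$, and similarly $\kappa_+(Q')=\kappa_+(L')$. The space $P_0$ is regular by Lemma~\ref{l:reg}\ref{r1}, and $M\cap P_0''\subseteq M\cap L''\cap G'\cap H'=P_0$. So Step~2 applies to $P_0\subseteq P$ and to $P_0\subseteq Q$:
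\begin{equation}\label{e:count2}
\kappa_+(M')+\dim(P/P_0)=\kappa_+(P_0')=\kappa_+(L')+\dim(Q/P_0).
\end{equation}
Subtracting \eqref{e:count2} from \eqref{e:count1} yields \eqref{e:key}.

\emph{Step 4: $d=\infty$.} For $n\in\NN$ choose $L\subseteq M_n\subseteq M$ with $\dim(M_n/L)=n$. By Step~3, $n\le\kappa(M_n)+\kappa_+(L')\le\kappa(M)+\kappa_+(L')$. Both sides of \eqref{e:key} are therefore infinite.
\end{proof}

\section{The index formula in a general Banach space}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:index}]
Write $B=(B\cap\widehat A)\oplus E$ algebraically, and put $B_0=A\oplus E$. Then $B_0\cap A^{\circ\circ}=A$ and $B_0\subseteq B\subseteq\widehat A+E$. These inclusions give $B_0^\circ=B^\circ$ and, by Lemma~\ref{l:clos}\ref{c2}, $\kappa(B_0)=\kappa(B)$. By Lemma~\ref{l:reg}\ref{r2}, Proposition~\ref{p:key} applies to $A\subseteq B_0$ in $V=W$. In view of \eqref{e:dict}, it gives \eqref{e:main}. If $B\subseteq Z$, then $B\cap\widehat A=A$ by Lemma~\ref{l:clos}\ref{c1}.

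Now let $A$ be monotone.

\ref{I1}: By Lemma~\ref{l:clos}\ref{c2}, $\widehat A+N$ is monotone, so $\widehat A\subseteq N$. By Lemma~\ref{l:alg}\ref{a7}, $\kappa(N^*)=0$. Take $B=N$ in \eqref{e:main}.

\ref{I2}: Take $B=M$ in \eqref{e:main}.

\ref{I3}: Write $RC=A^\circ\oplus E$, and suppose first that $\dim E<\infty$. The closed relation $A_0=A\cap E^\circ$ has codimension $\dim E$ in $A$, and $A_0^*=C$ by Lemma~\ref{l:alg}\ref{a1}. Apply \eqref{e:main} to $A_0\subseteq A$. If $\dim E=\infty$, the finite case shows that $\kappa(C)=\infty$.

\ref{I4}: By Lemma~\ref{l:alg}\ref{a7}, $M^\dagger$ is monotone. Its codimension in $M^*$ is at most $\dim(W/Z)$, so $\kappa(M^*)\le\dim(X^{**}/X)$. The bounds now follow from \ref{I2}. The lower bound is attained by $X\times\{0\}$. For the upper bound, see Corollary~\ref{c:sharp}.
\end{proof}

\begin{remark}
Let us recover Theorem~\ref{t:known}. By Lemmas~\ref{l:alg}\ref{a6} and \ref{l:clos}\ref{c2}, the same points of $W$ are monotonically related to $A$ and to $\widehat A$. So, by Lemma~\ref{l:clos}\ref{c1}, $A$ is maximally monotone of type (D) if and only if $\widehat A$ is maximally monotone in $W$. By Theorem~\ref{t:index}\ref{I1}, this means that $\kappa(A^*)=0$. In that case Theorem~\ref{t:index}\ref{I3} shows that no proper linear extension of $A^*$ is monotone.
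\end{remark}

When the index is finite, the extension theorem holds in the bidual without any assumption on $X$.

\begin{corollary}\label{c:finite}
Let $A\subseteq Z$ and $B\subseteq A^*$ be monotone linear relations, and assume that $\kappa(A^*)<\infty$. Then $B\subseteq C\subseteq A^*$ for some linear relation $C$ that is maximally monotone in $W$.
\end{corollary}

\begin{proof}
We may assume that $A$ is closed. By Lemma~\ref{l:alg}\ref{a3}, $A^*$ is an orthogonal direct sum $P\oplus F$, where $P$ is monotone and $F$ is negative definite of dimension $\kappa(A^*)$. Then $B$ is the graph of a linear map $T$ from a subspace of $P$ into $F$ with $-q(Tp)\le q(p)$. Using an orthogonal projection in the Hilbert space associated with $(P,q)$, extend $T$ to $P$ so that this inequality persists. The graph $C$ of the extension is monotone, and $A^*=C\oplus F$.

Let $C_1\supseteq C$ be a monotone subspace of $W$. Then $C_1\cap F=\{0\}$ and $\kappa(C_1\oplus F)\le\dim F=\kappa(A^*)$. By Theorem~\ref{t:index}\ref{I3}, $C_1\oplus F=A^*$. Hence $C_1=C$.
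\end{proof}

\begin{example}\label{ex:easy}
(Compare \cite[Section~5]{BY}.) Let $e\in X^{**}\smallsetminus X$ and $A=\{0\}\times\ker e$. Then $A^*=\RR e\times X^*$ has index $1$, and $A$ has codimension $1$ in the maximally monotone relation $\{0\}\times X^*$. However, $A^\dagger=\{0\}\times X^*$ is monotone. So norm closedness does not suffice in Theorem~\ref{t:qr}\ref{Q2} in any nonreflexive space.
\end{example}

\section{Quasi-reflexive spaces}\label{s:qr}

The item numbers in the next proposition refer to Theorem~\ref{t:qr}. The proof of \ref{Q6} adapts a familiar Hilbert space device: a contraction is made isometric by adjoining its defect space.

\begin{proposition}\label{p:suff}
In every Banach space, \ref{Q3}$\Rightarrow$\ref{Q2} and \ref{Q6}$\Rightarrow$\ref{Q4}$\Rightarrow$\ref{Q5}. If $X$ is quasi-reflexive, then \ref{Q2}--\ref{Q7} all hold.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:alg}\ref{a7}, $A^\dagger$ is monotone whenever $A\subseteq Z$ is maximally monotone. We use this in each of the first three implications.

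``\ref{Q3}$\Rightarrow$\ref{Q2}'': For a maximally monotone linear extension $B$ of $A$, the identity reads $\dim(B/A)=\kappa(A^\dagger)$.

``\ref{Q6}$\Rightarrow$\ref{Q4}'': Take $B=A^\dagger$.

``\ref{Q4}$\Rightarrow$\ref{Q5}'': The relation $A^{\dagger\dagger}$ is monotone and contains $A$, so it equals $A$.

``\ref{Q1}$\Rightarrow$\ref{Q3}'': Here $A^{\perp\perp}=A$. Combine Lemma~\ref{l:reg}\ref{r3} with Proposition~\ref{p:key} for $V=Z$.

``\ref{Q1}$\Rightarrow$\ref{Q6}'': The subspace $K=RA$ is antimonotone and $B\subseteq K^\perp=A^\dagger$. Choose a nonzero real Hilbert space $H$ and linear maps $U\colon B\to H$ and $T\colon K\to H$ such that $\|Ub\|^2=q(b)$ and $\|Tk\|^2=-q(k)$. The space $\widetilde X=X\times H$ is quasi-reflexive. Through the isomorphism $((x,x^*),u,v)\mapsto((x,u+v),(x^*,u-v))$, identify $\widetilde X\times\widetilde X^*$ with
\[
\widetilde Z=Z\times H\times H,\qquad q(z,u,v)=q(z)+\|u\|^2-\|v\|^2.
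\]
The subspace $\mathcal S=\menge{(b+k,Tk,Ub)}{b\in B,\ k\in K}$ is skew. Let $\mathcal N$ be a maximally monotone linear extension of $\mathcal S$ in $\widetilde Z$. By Lemma~\ref{l:alg}\ref{a5}\&\ref{a7}, $\mathcal N$ is closed and orthogonal to $\mathcal S$, and $\mathcal N^\perp$ is antimonotone.

We claim that $\pi\colon\mathcal N\to H\colon(z,u,v)\mapsto u$ is surjective. If $\|u\|=1$, then $q(0,u,0)=1$. As $q$ is uniformly continuous on bounded sets, there is $c>0$ with $\dist((0,u,0),\mathcal N^\perp)\ge c$ for all such $u$. By Lemma~\ref{l:reg}\ref{r3} and \eqref{e:reg},
\[
c\le\gamma\|T_{\mathcal N}(0,u,0)\|=2\gamma\|\pi^*u\|.
\]
Thus $\pi^*$ is bounded below, which proves the claim.

Now set
\[
C_0=\menge{z\in Z}{(z,0,v)\in\mathcal N\text{ for some }v\in H}.
\]
This is a monotone subspace containing $B$. Since $\mathcal N$ is orthogonal to every $(k,Tk,0)$, we have $C_0\subseteq K^\perp$. Let $y\in C_0^\perp$. The functional $[(y,0,0),\cdot]$ on $\mathcal N$ vanishes on $\ker\pi$. By the claim and the open mapping theorem, it equals $-2\scal{u}{\pi(\cdot)}$ for some $u\in H$. Then $(y,u,0)\in\mathcal N^\perp$, and so $q(y)\le-\|u\|^2\le0$. Hence $C_0^\dagger$ is monotone.

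The relation $C=C_0^{\dagger\dagger}$ is monotone by Lemma~\ref{l:clos}\ref{c3}. It is norm$\times$weak$^*$ closed, $C^\dagger=C_0^\dagger$, and $B\subseteq C\subseteq K^\perp$. By \ref{Q2}, which is already proved, $C$ is maximally monotone.

``\ref{Q1}$\Rightarrow$\ref{Q7}'': The space $X^*$ is quasi-reflexive, because $X^{***}/X^*\cong(X^{**}/X)^*$. Apply \ref{Q6} to $X^*$ and exchange the two coordinates.
\end{proof}

\section{Sharpness}\label{s:sharp}

In this section $I$ is either $\{1,\ldots,m\}$ or $\NN$, and we assume that $|I|\le\dim(X^{**}/X)$. The indices $i,j$ range over $I$. We first find $|I|$ independent sequences that behave like the unit vector basis of $c_0$. This is a variant of a construction of Davis and Johnson \cite{DJ}.

\begin{lemma}\label{l:system}
There are a closed subspace $X_1$ of $X$, a Banach space $Y$, a bounded linear surjection $\rho\colon X_1\to Y$, a biorthogonal system $(d_{i,n},d^*_{i,n})_{i\in I,n\in\NN}$ in $Y\times Y^*$ and an infinite set $\Lambda\subseteq\NN$ with the following properties.
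\begin{enumerate}
\item\label{s1} For each $i$, the sums $s_{i,n}=d_{i,1}+\cdots+d_{i,n}$ are bounded, $d_{i,n}\to0$ weakly, and $d^*_{i,n}\to0$ weak$^*$ as $n\to\infty$.
\item\label{s2} If $\nu_i(N)$ is the number of $n\in\Lambda$ with $i\le n\le N$, then
\[
y=\lim_{N\in\Lambda}\ \sum_{i\le N}\ \sum_{n\le\nu_i(N)}\scal y{d^*_{i,n}}d_{i,n},\quad\forall y\in Y.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ has a subspace $X_1$ isomorphic to $\ell^1$, then the separable space $Y=c_0(I\times\NN)$ is a quotient of $X_1$. Take its unit vectors and $\Lambda=\NN$.

Assume now that $X$ contains no copy of $\ell^1$. Choose cosets $\xi_i\in X^{**}/X$ and functionals $\varphi_i\in X^{***}$ vanishing on $X$ with $\varphi_i(\xi_j)=\delta_{ij}$. Put $F_0=\{0\}\subseteq X^*$. For $N=1,2,\ldots$ we proceed as follows. If $N\in I$, pick $u_N\in\xi_N$ vanishing on the finite-dimensional space $F_{N-1}$. Let
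\[
E_N=\spand\big(\{x_{i,n}\mid i\le n<N\}\cup\{u_i\mid i\le N\}\big)\subseteq X^{**}.
\]
Choose a finite-dimensional $F_N\supseteq F_{N-1}$ in $X^*$ such that $\|u\|\le2\|u|_{F_N}\|$ for all $u\in E_N$. Let $T_N\colon E_N\to X$ be given by Fact~\ref{f:plr} for $E_N$ and $F_N$, and set $x_{i,N}=T_Nu_i$ for $i\le N$.

Since each $T_N$ is injective and fixes the earlier vectors, the $x_{i,n}$ are linearly independent. On their span define a linear map $Q_N$ into $E_N$ by
\[
Q_Nx_{i,n}=\begin{cases}x_{i,n},&n<N;\\ u_i,&i\le N\le n;\\ 0,&i>N.\end{cases}
\]
If $f\in F_N$ and $n\ge N$, then $\scal{x_{i,n}}f=\scal{u_i}f$, and this is $0$ when $i>N$. So $Q_Ny$ and $y$ agree on $F_N$, whence $\|Q_N\|\le2$. The map $P_N=T_NQ_N$ has norm at most $4$. It sends $x_{i,n}$ to $x_{i,\min\{n,N\}}$ if $i\le N$, and to $0$ otherwise.

We have $\|x_{i,n}\|\le2\|u_i\|$. By Fact~\ref{f:ros} and a diagonal argument, there is an infinite $\Lambda$ along which every sequence $(x_{i,n})_n$ is weakly Cauchy. Let $\lambda(i,1)<\lambda(i,2)<\cdots$ list the elements of $\Lambda$ that are at least $i$. Set
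\[
s_{i,0}=0,\qquad s_{i,n}=x_{i,\lambda(i,n)},\qquad d_{i,n}=s_{i,n}-s_{i,n-1},\qquad d^*_{i,n}=\varphi_i\circ Q_{\lambda(i,n)}.
\]
Let $X_1=Y$ be the closed span of the $d_{i,n}$, let $\rho$ be the identity, and extend $d^*_{i,n}$ and $P_N$ to $Y$ by continuity. The number $\scal{s_{j,k}}{d^*_{i,n}}$ is $1$ if $j=i$ and $k\ge n$, and $0$ otherwise. This gives biorthogonality. Since $\|d^*_{i,n}\|\le2\|\varphi_i\|$, property \ref{s1} follows. For $N\in\Lambda$, the map $P_N$ fixes $d_{i,n}$ if $n\le\nu_i(N)$ and annihilates it otherwise. Since $\|P_N\|\le4$, property \ref{s2} follows.
\end{proof}

We keep this notation, with $s_{i,0}=0$, and fix a weak$^*$ cluster point $e_i\in Y^{**}$ of $(s_{i,n})_n$. Then
\begin{equation}\label{e:ei}
\scal{e_i}{d^*_{j,n}}=\delta_{ij}.
\end{equation}
For any $c_i>0$ we may \emph{rescale}, replacing $d_{i,n},e_i,d^*_{i,n}$ by $c_id_{i,n},c_ie_i,c_i^{-1}d^*_{i,n}$.

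To pass from $Y$ to $X$, regard $X_1^{**}$ as a subspace of $X^{**}$. Let $D$ be the set of all $(x^{**},x^*)\in X_1^{**}\times X^*$ such that $x^*|_{X_1}=\rho^*y^*$ for some, necessarily unique, $y^*\in Y^*$. Put $\theta(x^{**},x^*)=(\rho^{**}x^{**},y^*)$. The linear map $\theta$ preserves $q$, and it maps $D$ onto $Y^{**}\times Y^*$ and $D\cap Z$ onto $Y\times Y^*$. Moreover $D=(Z\cap\ker\theta)^\circ$, because $Z\cap\ker\theta=\ker\rho\times\{x^*\mid x^*|_{X_1}=0\}$. Consequently, for subspaces $L\subseteq Y\times Y^*$ and $K\subseteq Y^{**}\times Y^*$,
\begin{equation}\label{e:lift}
(Z\cap\theta^{-1}L)^\circ=\theta^{-1}(L^\circ)\qquad\text{and}\qquad(\theta^{-1}K)^\circ=\theta^{-1}(K^\circ).
\end{equation}

The next proposition realizes a prescribed diagonal form on the complement of a skew relation, with coordinates that decay as fast as we please. For a single index, the underlying relation is modelled on Gossez's operator \cite{Gossez72} and its counterparts in \cite{VZ,BS,BBWY3}.

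\begin{proposition}\label{p:real}
Let $\sigma_i\in\{-1,1\}$ and $\eps_i>0$ with $\sum_i\eps_i^2<\infty$. Then there are a skew linear relation $S\subseteq Z$ and a linear map $t=(t_i)_{i\in I}\colon S^\perp\to\RR^I$, vanishing on $S$, such that the following hold.
\begin{enumerate}
\item\label{t1} For every $z\in S^\perp$, we have $\sup_i|t_i(z)|/\eps_i<\infty$ and $q(z)=\sum_i\sigma_it_i(z)^2$.
\item\label{t2} The range of $t$ contains every finitely supported family.
\item\label{t3} There are pairwise orthogonal $f_i\in(S^\perp)^\circ$ with $q(f_i)=-\sigma_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to work in $Y$. Indeed, by \eqref{e:lift}, we may afterwards replace $S$ by $Z\cap\theta^{-1}S$, $t$ by $t\circ\theta$, and each $f_i$ by a preimage under $\theta$.

Rescale so that $\|s_{i,n}\|\le\eps_i$. The vectors $g^\pm_{i,n}=(\pm\sigma_id_{i,n},d^*_{i,n})$ are pairwise orthogonal, and $q(g^\pm_{i,n})=\pm\sigma_i$. Hence
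\[
S=\spand\menge{g^-_{i,n}-g^+_{i,n+1}}{i\in I,\ n\in\NN}
\]
is skew, and $g^+_{i,1}\in S^\perp$. Define $t_i(z)=\frac12[z,g^+_{i,1}]$. Then $t$ vanishes on $S$, and \ref{t2} holds because $t_i(g^+_{j,1})=\sigma_i\delta_{ij}$.

Fix $z=(y,y^*)\in S^\perp$ and put
\[
a_{i,n}=\scal y{d^*_{i,n}},\qquad b_{i,n}=\sigma_i\scal{d_{i,n}}{y^*},\qquad\tau_{i,n}=\tfrac12(a_{i,n}+b_{i,n}).
\]
Then $\tau_{i,1}=t_i(z)$, and orthogonality to $S$ says that $\tau_{i,n+1}=\frac12(a_{i,n}-b_{i,n})$. Therefore
\begin{equation}\label{e:tel}
b_{i,n}=\tau_{i,n}-\tau_{i,n+1}\qquad\text{and}\qquad a_{i,n}b_{i,n}=\tau_{i,n}^2-\tau_{i,n+1}^2.
\end{equation}
By Lemma~\ref{l:system}\ref{s1}, $\tau_{i,n}\to0$ as $n\to\infty$. Summing the first identity in \eqref{e:tel} gives
\begin{equation}\label{e:tau}
\tau_{i,n}=\sigma_i\lim_{k\to\infty}\scal{s_{i,k}-s_{i,n-1}}{y^*},\qquad\text{so}\qquad|\tau_{i,n}|\le2\eps_i\|y^*\|.
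\end{equation}
By Lemma~\ref{l:system}\ref{s2} and the second identity in \eqref{e:tel},
\[
q(z)=\lim_{N\in\Lambda}\sum_{i\le N}\sigma_i\big(\tau_{i,1}^2-\tau_{i,\nu_i(N)+1}^2\big)=\sum_i\sigma_it_i(z)^2,
\]
where the last step uses \eqref{e:tau} and dominated convergence. This proves \ref{t1}.

Finally, \eqref{e:tau} gives $t_i(z)=\sigma_i\scal{e_i}{y^*}$. So $f_i=(\sigma_i(d_{i,1}-2e_i),d^*_{i,1})$ is orthogonal to $S^\perp$. By \eqref{e:ei}, $[f_i,f_j]=-2\sigma_i\delta_{ij}$. This proves \ref{t3}.
\end{proof}

\begin{corollary}\label{c:sharp}
In every Banach space there is a maximally monotone skew linear relation $M\subseteq Z$ with $\kappa(M^*)=\dim(X^{**}/X)$.
\end{corollary}

\begin{proof}
If $X$ is reflexive, take $X\times\{0\}$. Otherwise apply Proposition~\ref{p:real} with $|I|=\dim(X^{**}/X)$ and all $\sigma_i=-1$. Let $M$ be a maximally monotone linear extension of $S$. By Lemma~\ref{l:alg}\ref{a5}, $M$ lies in the antimonotone space $S^\perp$, so $M$ is skew. The $f_i$ span a positive definite subspace of $M^\circ$ of dimension $|I|$. Hence $\kappa(M^*)\ge|I|$. The reverse inequality was shown in Section~\ref{s:main}.
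\end{proof}

The proof of Theorem~\ref{t:index} is now complete. If $X$ is nonreflexive, then $M$ is not of type (D), in line with the expectation expressed in \cite{BBWY,BBWY3}. In particular, in every nonreflexive quasi-reflexive space, Theorem~\ref{t:qr}\ref{Q2} detects the maximality of relations to which Theorem~\ref{t:known} gives no access.

In the following three examples, $X$ is an arbitrary Banach space that is \emph{not} quasi-reflexive, and $I=\NN$. The $k$-th unit sequence is denoted by $\delta_k$. The first example is related to the Davis-Lindenstrauss theorem \cite{DL} that the dual of such a space has a total subspace that is not norming.

\begin{example}\label{ex:closed}
\emph{There is a maximally monotone linear relation $A\subseteq Z$ that is not norm$\times$weak$^*$ closed.}

Apply Proposition~\ref{p:real} with $\eps_i=4^{-i}$, $\sigma_1=-1$, and $\sigma_i=1$ for $i\ge2$. Set
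\[
A=\Big\{z\in S^\perp\ \Big|\ t_1(z)=\sum_{i\ge2}2^{-i}t_i(z)\Big\}.
\]
Then $S\subseteq A$, and $A$ is monotone by the Cauchy-Schwarz inequality. By Lemma~\ref{l:alg}\ref{a5}, every monotone linear extension of $A$ in $Z$ lies in $S^\perp$. Since $A$ is a hyperplane in $S^\perp$ and $S^\perp$ is not monotone, $A$ is maximally monotone.

Let $z\in A^\perp\subseteq S^\perp$. For $i\ge2$, the space $A$ contains a point with $t=\delta_i+2^{-i}\delta_1$. Hence $t_i(z)=2^{-i}t_1(z)$. As $t_i(z)=O(4^{-i})$, this forces $t(z)=0$, so $z$ is orthogonal to $S^\perp$. Therefore $A^{\perp\perp}=S^\perp\ne A$.\qed
\end{example}

\begin{example}\label{ex:BB}
\emph{There is a norm$\times$weak$^*$ closed monotone linear relation $A\subseteq Z$ that is not maximally monotone, although $A^\dagger$ is maximally monotone.}

On $\ell^2(\{0\}\cup\NN)$, consider the form $p(\xi)=\sum_{k\ge0}(-1)^k\xi_k^2$ and the vector $h=(2^{-k})_{k\ge0}$. Let $V_i=\spand\{h,\delta_1,\ldots,\delta_{i-1}\}$. The form $p$ is nondegenerate on $V_i$. Indeed, $\delta_1,\ldots,\delta_{i-1}$ and $h-\sum_{k=1}^{i-1}2^{-k}\delta_k$ are a $p$-orthogonal basis, and the value of $p$ at the last vector is $1+\sum_{k\ge i}(-\frac14)^k>0$. The Gram-Schmidt process thus gives $p$-orthogonal vectors $v_i$ with $V_i=\spand\{v_1,\ldots,v_i\}$ and $\sigma_i:=p(v_i)=\pm1$. Write $v_i=\alpha_ih+r_i$ with $r_i\in\spand\{\delta_1,\ldots,\delta_{i-1}\}$.

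Apply Proposition~\ref{p:real} with these signs and $\eps_i=4^{-i}/(1+|\alpha_i|+\|r_i\|)$. For $z\in S^\perp$, the series $\xi(z)=\sum_it_i(z)v_i$ converges absolutely, and $p(\xi(z))=q(z)$. The range of $\xi$ contains $h$ and all $\delta_k$ with $k\ge1$. Moreover $\xi(z)-\xi_0(z)h=\sum_it_i(z)r_i$, and only terms with $i>k$ contribute to the $k$-th coordinate. So $\xi_k(z)-2^{-k}\xi_0(z)=O(4^{-k})$, and
\begin{equation}\label{e:lim}
\xi_0(z)=\lim_{k\to\infty}2^k\xi_k(z).
\end{equation}
Set
\begin{align*}
A&=\menge{z\in S^\perp}{\xi_k(z)=0\text{ for }k=1,3,5,\ldots},\\
K&=\menge{z\in S^\perp}{\xi_k(z)=0\text{ for }k=2,4,6,\ldots}.
\end{align*}
By \eqref{e:lim}, $\xi_0$ vanishes on both spaces. Hence $A$ is monotone, $K$ is antimonotone, and they are orthogonal. Both contain $S$, so their complements in $Z$ lie in $S^\perp$. Testing against preimages of the $\delta_k$, $k\geq 1$, gives $A^\perp=K$ and $K^\perp=A$. Thus $A$ is norm$\times$weak$^*$ closed and $A^\dagger=RK$ is monotone.

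Choose $z_0\in S^\perp$ with $\xi(z_0)=h$. Then $z_0\notin A$, while
\[
q(z_0-a)\ge1-\sum_{k\text{ odd}}4^{-k}>0,\quad\forall a\in A.
\]
So $A$ is not maximally monotone.

Finally, let $z\in Z$ and suppose that $K+\RR z$ is antimonotone. Then $z\in S^\perp$ by Lemma~\ref{l:alg}\ref{a5}. By subtracting elements of $K$ we can remove any finite number of odd coordinates of $\xi(z)$. In the limit we get $\sum_{k\text{ even}}\xi_k(z)^2\le0$, so $z\in K$. Hence $A^\dagger$ is maximally monotone.\qed
\end{example}

The last example also shows that the finiteness assumption in Corollary~\ref{c:finite} is needed.

\begin{example}\label{ex:bidual}
\emph{There are monotone linear relations $A\subseteq Z$ and $B\subseteq A^*$ such that no linear relation between $B$ and $A^*$ is maximally monotone in $W$.}

Let $\sigma_1=-1$ and $\sigma_i=1$ for $i\ge2$. This time rescale so that $\|d^*_{i,n}\|\le4^{-i}$. In $Y^{**}\times Y^*$ put
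\[
g_i=(\sigma_id_{i,1},d^*_{i,1}),\qquad
k_{i,n}=\big(\sigma_i(2e_i-s_{i,n}-s_{i,n-1}),\,d^*_{i,n}+2d^*_{i,1}\big)\quad(n\ge2).
\]
By \eqref{e:ei}, the number $\scal{2e_i-s_{i,n}-s_{i,n-1}}{d^*_{j,m}}$ is $0$, $\delta_{ij}$ or $2\delta_{ij}$ according as $m<n$, $m=n$ or $m>n$. Hence
\[
[g_i,g_j]=[g_i,k_{j,m}]=[k_{i,n},k_{j,m}]=2\sigma_i\delta_{ij}.
\]
So $K=\spand\{g_i-k_{i,n}\mid i\ge1,\ n\ge2\}$ is skew and orthogonal to all $g_j$. The subspace $L=\spand\{g_i+2^{-i}g_1\mid i\ge2\}$ of $Y\times Y^*$ is monotone by the Cauchy-Schwarz inequality.

Let $w=(y^{**},y^*)\in K^\circ\cap L^\circ$. For $n\ge2$,
\[
[w,g_i]=[w,k_{i,n}]=\scal{y^{**}}{d^*_{i,n}+2d^*_{i,1}}+\sigma_i\scal{2(e_i-s_{i,n})+d_{i,n}}{y^*}.
\]
The last term has $0$ as a cluster point when $n\to\infty$. Thus $|[w,g_i]|\le3\cdot4^{-i}\|y^{**}\|$. Since $[w,g_1]=-2^i[w,g_i]$ for all $i\ge2$, we conclude that $[w,g_1]=0$.

Now set $A=Z\cap\theta^{-1}L$ and $B=R(\theta^{-1}K)$. Both are monotone, and $B\subseteq A^*$. Pick $g\in\theta^{-1}(g_1)$, and let $C$ be a monotone linear relation with $B\subseteq C\subseteq A^*$. By Lemma~\ref{l:alg}\ref{a5} and \eqref{e:lift}, $RC\subseteq\theta^{-1}(K^\circ\cap L^\circ)$. Hence $Rg\in C^\circ$, whereas $q(Rg)=1$. By Lemma~\ref{l:alg}\ref{a7}, $C$ is not maximally monotone in $W$.\qed
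\end{example}

\begin{proof}[Proof of Theorem~\ref{t:qr}]
If $X$ is quasi-reflexive, apply Proposition~\ref{p:suff}. If it is not, then \ref{Q5}, \ref{Q2} and \ref{Q7} fail by Examples~\ref{ex:closed}, \ref{ex:BB} and \ref{ex:bidual}, respectively. By the first assertion of Proposition~\ref{p:suff}, \ref{Q3}, \ref{Q4} and \ref{Q6} fail as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBWY} H.H.\ Bauschke, J.M.\ Borwein, X.\ Wang, and L.\ Yao,
``The Br\'ezis-Browder Theorem in a general Banach space'',
\emph{Journal of Functional Analysis}, vol.~262, pp.~4948--4971, 2012; arXiv:1110.5706.

\bibitem{BBWY2} H.H.\ Bauschke, J.M.\ Borwein, X.\ Wang, and L.\ Yao,
``Every maximally monotone operator of Fitzpatrick-Phelps type is actually of dense type'',
\emph{Optimization Letters}, vol.~6, pp.~1875--1881, 2012.

\bibitem{BBWY3} H.H.\ Bauschke, J.M.\ Borwein, X.\ Wang, and L.\ Yao,
``Construction of pathological maximally monotone operators on non-reflexive Banach spaces'',
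arXiv:1108.1463, 2011.

\bibitem{Bognar} J.\ Bogn\'ar, \emph{Indefinite Inner Product Spaces}, Springer-Verlag, 1974.

\bibitem{BY} J.M.\ Borwein and L.\ Yao,
``Recent progress on Monotone Operator Theory'', arXiv:1210.3401, 2012.

\bibitem{BB} H.\ Br\'ezis and F.E.\ Browder,
``Linear maximal monotone operators and singular nonlinear integral equations of Hammerstein type'',
in \emph{Nonlinear Analysis (collection of papers in honor of Erich H.\ Rothe)}, Academic Press, pp.~31--42, 1978.

\bibitem{BS} O.\ Bueno and B.F.\ Svaiter,
``A non-type (D) operator in $c_0$'',
\emph{Mathematical Programming}, vol.~139, pp.~81--88, 2013.

\bibitem{CY} P.\ Civin and B.\ Yood, ``Quasi-reflexive spaces'',
\emph{Proceedings of the AMS}, vol.~8, pp.~906--911, 1957.

\bibitem{DJ} W.J.\ Davis and W.B.\ Johnson,
``Basic sequences and norming subspaces in non-quasi-reflexive Banach spaces'',
\emph{Israel Journal of Mathematics}, vol.~14, pp.~353--367, 1973.

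\bibitem{DL} W.J.\ Davis and J.\ Lindenstrauss, ``On total nonnorming subspaces'',
\emph{Proceedings of the AMS}, vol.~31, pp.~109--111, 1972.

\bibitem{Ekeland} I.\ Ekeland, ``On the variational principle'',
\emph{Journal of Mathematical Analysis and Applications}, vol.~47, pp.~324--353, 1974.

\bibitem{Gossez71} J.-P.\ Gossez,
``Op\'erateurs monotones non lin\'eaires dans les espaces de Banach non r\'eflexifs'',
\emph{Journal of Mathematical Analysis and Applications}, vol.~34, pp.~371--395, 1971.

\bibitem{Gossez72} J.-P.\ Gossez,
``On the range of a coercive maximal monotone operator in a nonreflexive Banach space'',
\emph{Proceedings of the AMS}, vol.~35, pp.~88--92, 1972.

\bibitem{JRZ} W.B.\ Johnson, H.P.\ Rosenthal, and M.\ Zippin,
``On bases, finite dimensional decompositions and weaker structures in Banach spaces'',
\emph{Israel Journal of Mathematics}, vol.~9, pp.~488--506, 1971.

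\bibitem{MS} M.\ Marques Alves and B.F.\ Svaiter,
``On Gossez type (D) maximal monotone operators'',
\emph{Journal of Convex Analysis}, vol.~17, pp.~1077--1088, 2010.

\bibitem{Phillips} R.S.\ Phillips,
``The extension of dual subspaces invariant under an algebra'',
in \emph{Proceedings of the International Symposium on Linear Spaces (Jerusalem, 1960)}, pp.~366--398, 1961.

\bibitem{Rosenthal} H.P.\ Rosenthal,
``A characterization of Banach spaces containing $\ell^1$'',
\emph{Proceedings of the National Academy of Sciences USA}, vol.~71, pp.~2411--2413, 1974.

\bibitem{SiLin} S.\ Simons, ``Linear $L$-positive sets and their polar subspaces'', arXiv:1112.0280, 2011.

\bibitem{SiPolar} S.\ Simons, ``Polar subspaces and automatic maximality'', arXiv:1212.2522, 2012.

\bibitem{SiFaces} S.\ Simons, ``Faces of quasidensity'', arXiv:2407.00479, 2024.

\bibitem{VZ} M.D.\ Voisei and C.\ Z\u{a}linescu,
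``Linear monotone subspaces of locally convex spaces'', arXiv:0809.5287, 2008.

\end{thebibliography}
\end{document}
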